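# Exact Massive Yang-Mills Waves with Full Holonomy for Every Simple Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact simple gauge group we construct an explicit solution of the massless Yang-Mills equations that has a massive dispersion relation, a discrete spectrum of harmonics, and the whole group as its holonomy. We then show that for SU(N) with $N>100$ such waves form families with more than $N^2/200$ inequivalent parameters, all sharing the same mass and energy density. The power $N^2$ is optimal.

---

An exact solution probes a gauge theory only through the part of the gauge group that it uses. Any SU(2) solution can be copied into a larger group, but the copy does not feel the additional interactions. The invariant measure of how much of the group is used is the holonomy, and a solution belongs properly to the theory with group $G$ when its holonomy is all of $G$.

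For massive nonlinear waves, few such solutions are known. The SU(2) wave goes back to Baseyan, Matinyan and Savvidy [1]. Frasca [2] related it to the quartic scalar field, read off its discrete spectrum, and proposed an extension to SU(N) by matching the two actions. Matching actions does not guarantee the field equations, and the later treatments [3] work out the SU(2) case. Tsapalis, Politis, Maintas and Diakonos [4] found genuine SU(3) waves. For SU(4) they gave embedded solutions and left more general ones to future work. The recent analysis [5] also concerns SU(2) and SU(3). We know of no construction with full holonomy for a general group.

Our aim is to prove the following two statements about the waves defined in eqs. (2) and (3) below.

**(A)** *Every compact connected simple group $G$ admits an explicit massive wave with holonomy $G$.*

**(B)** *Let $n_1,n_2\ge3$, and let $N=3n_1+3n_2$ or $N=7n_1+8n_2$. For each mass $m$ there is an explicit family of SU(N) waves with holonomy SU(N) and a common energy density whose dimension, modulo gauge and Poincaré transformations, is at least $2n_1n_2-2$. In particular, a dimension larger than $N^2/200$ is reached for every $N>100$.*

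We begin with the action

$$S=-\frac12\int d^4x\,{\rm tr}\,F_{\mu\nu}F^{\mu\nu},\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ig[A_\mu,A_\nu].\tag{1}$$

Generators are Hermitian, and tr is the invariant form for which long roots have squared length 2. For SU(N) it is the ordinary trace. The waves are

$$A_\mu(x)=\frac{\sqrt2\,m}{g}\,{\rm sn}(p\cdot x+\theta,i)\sum_{j=1}^3\epsilon^j_\mu X_j,\qquad p^2=m^2>0,\tag{2}$$

where the $\epsilon^j$ are an orthonormal triad orthogonal to $p$ and the $X_j$ are constant generators, not all zero.

In the rest frame $A_0=0$ and $A_j=f(t)X_j/g$, with $\ddot f=-f^3$ and $\dot f^2+f^4/2=2m^4$. Gauss' law holds because $[A_j,\dot A_j]=0$. The remaining field equations are $\ddot fX_k+f^3\Delta X_k=0$, where $\Delta Y=\sum_j[X_j,[X_j,Y]]$. Hence (2) is a solution exactly when

$$\Delta X_k=X_k,\qquad k=1,2,3.\tag{3}$$

This reduction is known [4], and the difficulty lies in solving it. For example, the SU(3) tensor printed in [2] is proportional to $X_1=\lambda_2+\lambda_3+\lambda_5$, $X_2=\lambda_4+\lambda_5+\lambda_6$, $X_3=\lambda_7+\lambda_8$ in terms of Gell-Mann matrices. The first two diagonal entries of $\Delta X_3$ are $6\sqrt3$ and $2\sqrt3$, while those of $X_3$ are equal, so no rescaling satisfies (3).

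Equation (3) also describes constant Yang-Mills-Proca fields [6], and it is a case of the discrete minimal surface algebras of Arnlind and Hoppe [7]. They showed that two generators give only $sl_2$, built examples with one generator for each root vector used, and studied four generators by means of graphs. Weighted cyclic matrices were used for a related three-matrix model in [8]. We borrow the use of root vectors and graphs, but we must generate an algebra of arbitrary rank with only three elements.

Every solution of (3) carries the spectrum found in [2],

$$\epsilon_n=(2n+1)\frac{\pi}{2K(i)}\,m,\qquad n=0,1,2,\dots,\tag{4}$$

since these are the frequencies in the Fourier series of $f$. Put $\kappa=\sum_j{\rm tr}X_j^2$. Equation (3) gives $\sum_{j<k}{\rm tr}(i[X_j,X_k])^2=\kappa/2$, so the rest-frame energy density and the invariant ${\rm tr}F^2$ are

$$\rho=\frac{2\kappa m^4}{g^2},\qquad {\rm tr}\,F_{\mu\nu}F^{\mu\nu}=\frac{2\kappa}{g^2}\,(f^4-2m^4).\tag{5}$$

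The canonically normalized amplitude $\sqrt{2\kappa}f/g$ is the scalar wave of [2] with coupling $\lambda=g^2/2\kappa$.

The minima of ${\rm tr}F^2$ lie on the hyperplanes $f=0$, which therefore fix the rest frame invariantly. There the field is purely electric, with $F_{0j}=\pm\sqrt2m^2X_j/g$. This has two consequences. First, two waves of equal mass can be related by gauge and Poincaré transformations only if their triples are related by conjugation in $G$ and an element of O(3). Second, the holonomy algebra is the algebra generated by the $X_j$: it contains the curvature, and the connection takes values in that algebra.

It is convenient to set $Z=X_1+iX_2$, $H=X_3$ and $Q=[Z,Z^\dagger]$. Then (3) becomes

$$\tfrac12[Q,Z]+[H,[H,Z]]=Z,\qquad \tfrac12[Z,[Z^\dagger,H]]+\tfrac12[Z^\dagger,[Z,H]]=H.\tag{6}$$

We write $\mathfrak s$ for the complex Lie algebra generated by $Z,Z^\dagger,H$. It is closed under $\dagger$, and the holonomy is full when $\mathfrak s$ is the whole complexified algebra. We identify roots with Cartan elements and normalize $E_\alpha^\dagger=E_{-\alpha}$ and $[E_\alpha,E_{-\alpha}]=\alpha$.

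One criterion for full holonomy will serve throughout. Let $\Pi$ be a set of roots such that no difference of two of them is a root. Distinct members then satisfy $[E_\alpha,E_{-\alpha'}]=0$ and $(\alpha,\alpha')\le0$. We regard them as nodes of a diagram, adjacent when $(\alpha,\alpha')<0$. Fix nonzero numbers $x_\alpha$, write $e_S=\sum_{\alpha\in S}x_\alpha E_\alpha$ for $S\subset\Pi$, and suppose that $e_\Pi\in\mathfrak s$.

Put two nodes in the same class when they have equal products with every Cartan element lying in $\mathfrak s$. Call a set *resolved* when it is a union of classes. Intersections of resolved sets are resolved, and three rules hold.

(i) *If $S$ is resolved, then $e_S\in\mathfrak s$.* Indeed, $\mathfrak s$ contains the joint eigencomponents of $e_\Pi$ under its own Cartan elements.

(ii) *If $S$ is resolved, so is the set of nodes at any given distance from $S$.* The element $k_S=[e_S,e_S^\dagger]=\sum_{\alpha\in S}|x_\alpha|^2\alpha$ lies in $\mathfrak s$. A node outside $S$ has nonzero product with $k_S$ exactly when it is adjacent to $S$. We add these neighbors to $S$ and repeat.

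(iii) *If $e_S\in\mathfrak s$ and no two nodes of $S$ are adjacent, then $S$ is resolved.* In this case $k_S$ has positive product exactly with the nodes of $S$.

When every single node is resolved, $\mathfrak s$ contains $E_{\pm\alpha}$ for all $\alpha\in\Pi$.

We can now prove (A). For SU(2) the wave of [1], $X_j=\sigma_j/2\sqrt2$, suffices. We postpone the types $A_2$, $A_3$ and $D_4$. In all other cases let $\Pi$ be the Dynkin diagram, except that for $B_2=C_2$ we use the extended diagram, with nodes long, short, long.

Choose an end node $\beta$ that is a long root. For $B_2$ take the added node. For $D_n$ and $E_n$ choose $\beta$ so that the two other arms have different lengths, which is possible because $D_4$ is excluded. Let $\gamma$ be the neighbor of $\beta$, so that $(\beta,\gamma)=-1$. We take

$$Z=\sum_{\alpha\in\Pi\setminus\{\beta\}}\sqrt{w_\alpha}\,E_\alpha,\qquad H=\sqrt\eta\,(E_\beta+E_{-\beta}).\tag{7}$$

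Then $Q=\sum_{\alpha\ne\beta}w_\alpha\alpha$. Under the $su(2)$ of $\beta$, the vector $E_\gamma$ belongs to a doublet and the other terms of $Z$ are singlets. Therefore $[H,[H,Z]]=\eta\sqrt{w_\gamma}E_\gamma$. Moreover $[Z^\dagger,E_\beta]=0$, and so $[Z^\dagger,[Z,E_\beta]]=-[Q,E_\beta]=w_\gamma E_\beta$. The cubic equations (6) thus become linear in the weights:

$$w_\gamma=2,\qquad \sum_{\alpha'\ne\beta,\gamma}(\alpha,\alpha')\,w_{\alpha'}=2-2(\alpha,\gamma)\quad(\alpha\ne\beta,\gamma),\tag{8}$$

$$\eta=1-(\gamma,\gamma)+\frac12\sum_{\alpha\ne\beta,\gamma}w_\alpha\,|(\alpha,\gamma)|.\tag{9}$$

The matrix in (8) is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. Hence the $w_\alpha$ are uniquely determined, rational and positive. It remains to check that $\eta>0$.

For $G_2$ we have $(\gamma,\gamma)=2/3$ and $\eta=1/3$. For $C_n$, including our diagram for $B_2$, we have $(\gamma,\gamma)=1$ and the sum in (9) is positive. In all other cases $\gamma$ is long. Each neighbor $\alpha\neq\beta$ of $\gamma$ then has $(\alpha,\gamma)=-1$, and (8) gives $(\alpha,\alpha)w_\alpha\ge4$. So $w_\alpha\ge2$, with equality only if $\alpha$ is a long end node. Consequently $\eta>0$ unless $\gamma$ has no further neighbor or its only further neighbor is a long end node. These are the postponed cases $A_2$ and $A_3$.

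For example, take SU(N) with $N\ge5$ and number the nodes other than $\beta$ by $j=0,\dots,N-3$, starting from $\gamma$. The solution is

$$w_j=(N-2-j)\left(j+\frac{2}{N-2}\right),\qquad \eta=\frac{(N-1)(N-4)}{2(N-2)}.\tag{10}$$

To find the holonomy of (7), note that $[Q,H]=-2\sqrt\eta\,(E_\beta-E_{-\beta})$. Thus $E_\beta\in\mathfrak s$, and we may take $e_\Pi=Z+E_\beta$. By (iii) the node $\beta$ is resolved. If the diagram is a chain, (ii) resolves every node. If it has three arms, the node farthest from $\beta$ is unique and is therefore resolved. The distances from this node and from $\beta$ distinguish all nodes. In either case $\mathfrak s$ contains the positive and negative simple root vectors, and the holonomy is full.

For the three postponed types, choose two end nodes $\alpha_\pm$ of the Dynkin diagram $\Pi$ and take

$$Z=\sum_{\alpha\in\Pi}\sqrt{w_\alpha}\,E_\alpha,\qquad H=h\,(\alpha_+-\alpha_-).$$

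Equations (6) now read

$$\tfrac12(Q,\alpha)+(H,\alpha)^2=1\quad(\alpha\in\Pi),\qquad \sum_{\alpha\in\Pi}w_\alpha(H,\alpha)\,\alpha=H.\tag{11}$$

Substitution shows that the values in Table I solve them. The SU(3) entry is of the kind found in [4].

| Type | $w_{\alpha_\pm}$ | $w$ at the central node | $w$ at the third end | $h^2$ |
|---|---|---|---|---|
| $A_2$ | 1/3 | none | none | 5/54 |
| $A_3$ | 1/2 | 3/2 | none | 5/16 |
| $D_4$ | 1/2 | 8/3 | 7/3 | 11/24 |

*Table I. Weights for SU(3), SU(4) and Spin(8).*

Here $H$ has positive product only with $\alpha_+$ and negative product only with $\alpha_-$. Both nodes are therefore resolved, and the distances from them distinguish the rest. This proves (A).

We turn to (B), for which we use graphs whose sites are an orthonormal basis of $\mathbb C^N$. An *arrow* $a\to b$ of weight $w$ stands for the entry $Z_{ba}=\sqrt w$. A *bond* of weight $\eta$ between distinct sites $a,b$ stands for $H_{ab}=H_{ba}=\sqrt\eta$. Each site has at most one incoming arrow, one outgoing arrow and one bond, so $ZZ^\dagger$, $Z^\dagger Z$ and $H^2$ are diagonal.

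We require that no arrow has bonds at both ends, and that no bond has outgoing arrows at both ends or incoming arrows at both ends. This gives

$$HZH=ZHZ^\dagger=Z^\dagger HZ=0,\tag{12}$$

and (6) reduces to

$$\tfrac12[Q,Z]+H^2Z+ZH^2=Z,\qquad \tfrac12\{ZZ^\dagger+Z^\dagger Z,H\}=H.\tag{13}$$

The second equation says that the weights of the arrows touching each bond add up to 2. The first says that each arrow obeys

$$w-\tfrac12(w'+w'')+\eta'+\eta''=1.\tag{14}$$

Here $w',w''$ belong to the arrows entering its tail and leaving its head, and $\eta',\eta''$ to the bonds at its ends. Absent arrows and bonds count as zero.

Table II lists four closed loops, each read from a *base site* back to that site. A plain number is a forward arrow. A number in square brackets is a *bridge*, meaning a bond that forms one step of the loop. A number in parentheses is a *pendant*, meaning a bond from the current site to an extra site with no arrows.

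| Loop | Sites | Sequence | $\kappa$ |
|---|---|---|---|
| $L_3$ | 3 | 1, [1/2], 1 | 3 |
| $L_3'$ | 3 | 1, (1), 1 | 4 |
| $L_7$ | 7 | 1/2, [3/4], 3/2, 5/2, 3/2, [3/4], 1/2 | 19/2 |
| $L_8$ | 8 | 1/2, (3/2), 3/2, 7/2, 7/2, 3/2, (3/2), 1/2 | 17 |

*Table II. Four solutions of (12) and (13).*

The conditions for (12) and the bond condition can be read off the table. The distinct instances of (14) are

$$\begin{aligned}
L_3:&\quad 1-\tfrac12+\tfrac12=1, &\qquad L_7:&\quad \tfrac12-\tfrac14+\tfrac34=\tfrac32-\tfrac54+\tfrac34=\tfrac52-\tfrac32=1,\\
L_3':&\quad 1-1+1=1, &\qquad L_8:&\quad \tfrac12-1+\tfrac32=\tfrac32-2+\tfrac32=\tfrac72-\tfrac52=1.
\end{aligned}$$

Within each of the pairs $(L_3,L_3')$ and $(L_7,L_8)$, the two base sites look the same. They carry no bond, and their incoming and outgoing arrows have a common weight $w_0$, equal to $1$ for the first pair and $1/2$ for the second. This coincidence lets us mix the loops by a unitary matrix, much as one bends a representation of a fundamental group [9].

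Fix one pair. Let $(Z,H)$ be the direct sum of $n_1$ copies of its first loop and $n_2$ copies of its second, so that $N$ is as in (B). Let $V$ be the span of the $n=n_1+n_2$ base sites, and let $P_1,P_2$ project onto the two kinds. For any unitary $U$ on $V$, extended by the identity on $V^\perp$, define

$$Z_U=UZ.\tag{15}$$

On $V$ we have $H=0$ and $ZZ^\dagger=Z^\dagger Z=w_0$. Therefore $UH=HU=H$, and $U$ commutes with $ZZ^\dagger$ and $Z^\dagger Z$. It follows that

$$Z_UZ_U^\dagger=ZZ^\dagger,\qquad Z_U^\dagger Z_U=Z^\dagger Z,$$

and that (12) still holds for $Z_U$. The first equation in (13) is multiplied on the left by $U$, and the second is unchanged. So $(Z_U,H)$ solves (6) for every $U\in{\rm U}(n)$. The matrices are traceless because (6) expresses them as sums of commutators. Since $\kappa={\rm tr}\,ZZ^\dagger+{\rm tr}\,H^2$ does not depend on $U$, neither does the energy density (5).

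Next we show that generic $U$ gives full holonomy. If finitely many iterated commutators form a basis of $sl(N)$ for one value of $U$, their determinant is a nonzero real analytic function on the connected group ${\rm U}(n)$. They then form a basis on an open dense set, so one example is enough.

Choose a permutation matrix $U$ that joins all the loops into a single ring, in this cyclic order: $n_2-1$ loops of the second kind, one of the first, one of the second, and $n_1-1$ of the first. Let $M$ be the number of sites on the ring. Its arrows and bridges, oriented forward, are the nodes of the extended Dynkin diagram $\Pi$ of $sl(M)$.

The diagonal entries of $Q$ are incoming minus outgoing weights. Under ${\rm ad}\,Q$, the forward part of a bridge has eigenvalue $-2$ and the backward part has eigenvalue $+2$. Pendants have eigenvalues $0$ or $\pm1$. Hence the forward part $e_B$ of the set $B$ of bridges lies in $\mathfrak s$, and so does $e_\Pi=Z_U+e_B$. By (iii), $B$ is resolved.

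The bridges cut the ring into runs of arrows. For the two pairs, the run lengths in cyclic order are respectively

$$2n_2,\ 4,\ 2,\dots,2\qquad\text{and}\qquad 6n_2-4,\ 3,\ 8,\ 3,\ 2,\ 3,\dots,2,\ 3,\tag{16}$$

where the length 2 occurs $n_1-2\ge1$ times. Since $n_2\geq3$, the two middle arrows of the first run are exactly the nodes farthest from $B$. By (ii) they form a resolved set $T$.

Distance from $T$ determines a node up to the reflection of the ring that exchanges these two arrows. By (16), $B$ is not invariant under this reflection. So some bridge $\alpha$ has an arrow as its mirror image. Intersecting $B$ with the nodes at that distance from $T$ resolves $\alpha$ alone. Since $\alpha$ is not fixed by the reflection, two distinct mirror nodes have different distances from it. Thus every node is resolved, and $\mathfrak s\supset sl(M)$.

Subtracting the bridges from $H$ leaves the sum of the pendants. Its individual matrix units have distinct weights under the diagonal matrices of $sl(M)$, so each of them lies in $\mathfrak s$. They connect all remaining sites to the ring in both directions, and we obtain $\mathfrak s=sl(N)$.

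We now count parameters. All sets and maps involved are semialgebraic, and dimension is meant in that sense. Suppose a unitary matrix conjugates $(Z_U,H)$ into $(Z_{U'},H)$. It commutes with $H$, $ZZ^\dagger$ and $Z^\dagger Z$. By Table II, $V$ is exactly the joint eigenspace where $H=0$ and $ZZ^\dagger=Z^\dagger Z=w_0$. The matrix therefore restricts to a unitary $v$ on $V$.

Going once around a loop gives, on $V$ and up to fixed positive factors,

$$\begin{aligned}
(L_3,L_3'):&\quad Z_UHZ_U\propto UP_1, &\quad Z_U^2&\propto UP_2,\\
(L_7,L_8):&\quad Z_UHZ_U^3HZ_U\propto UP_1, &\quad Z_U^6&\propto UP_2.
\end{aligned}\tag{17}$$

Each word annihilates the base sites of the other kind. It follows that $vUP_kv^{-1}=U'P_k$ for $k=1,2$. Adding the two relations gives $vUv^{-1}=U'$, and then $v$ commutes with $P_1$ and $P_2$.

So gauge transformations can identify $U$ only with its conjugates under ${\rm U}(n_1)\times{\rm U}(n_2)$. These form a set of dimension at most $n_1^2+n_2^2-1$, since scalars act trivially. The group O(3) removes at most three more dimensions. The waves with full holonomy thus form a family of dimension at least

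$$n^2-(n_1^2+n_2^2-1)-3=2n_1n_2-2.\tag{18}$$

Finally, let $N>100$. Choose an integer $\delta$ with $|\delta|\le7$ and $7\delta\equiv N \pmod{15}$, and put

$$n_1=\frac{N+8\delta}{15},\qquad n_2=\frac{N-7\delta}{15}.$$

These are integers, both at least 3, and $7n_1+8n_2=N$. We get

$$2n_1n_2-2\ \ge\ \frac{2}{225}\,(N^2-7N-2744)-2\ >\ \frac{N^2}{200}.\tag{19}$$

The last inequality holds at $N=101$, and the difference of its two sides increases with $N$. This proves (B). When $N\ge18$ is a multiple of 6, the first pair of loops gives the larger value $N^2/18-2$.

The power in (19) cannot be improved, because a triple has only $3(N^2-1)$ real components. By comparison, waves assembled from commuting SU(2) and SU(3) subgroups have only $O(N)$ parameters. There are finitely many conjugacy classes of such products of subgroups, each has fewer than $N$ factors, and each factor contributes a bounded number of parameters.

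We have shown that the massive waves of [1,2,4] have counterparts with full holonomy for every compact simple gauge group, obtained by solving a linear system on the Dynkin diagram. For SU(N) with $N>100$, a fixed fraction of the number of gluon fields survives as free parameters even after the mass and energy density are fixed. These are classical plane waves of infinite total energy, and (4) is their spectrum of harmonics. We have not classified all solutions of (3), and we make no claim about their stability or about the mass gap of the quantum theory.
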